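\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Lattice coverings in higher dimensions and Simpson's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona and Koymans bounded the size of an irredundant covering
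of~$\Z^2$ by sublattices in terms of the least common multiple of
their indices.  We prove a sharp inequality which contains theirs and
holds in every dimension and for every covering multiplicity.  We also
show that their inequality, in its original form, fails in every
dimension greater than two, and that in dimension three it fails by a
factor of exactly two.
\end{abstract}

\maketitle

\section{Introduction}
We study coverings of~$\Z^d$ by finitely many sublattices, or by
cosets of sublattices, and ask how many members such a covering must
have when their indices are known.

A \emph{lattice} will be a subgroup~$L$ of finite index in~$\Z^d$, and
an \emph{affine lattice} will be a coset $a+L$.  The \emph{index} and
the \emph{exponent} of $a+L$ are the order and the exponent of the
group $\Z^d/L$.

\begin{definition}
Let $m\ge1$.  An \emph{$m$-covering} of~$\Z^d$ is a finite family~$\C$
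of affine lattices, with repetitions allowed, such that each vector
lies in at least~$m$ members.  A \emph{covering} is a $1$-covering.
We call~$\C$ \emph{irredundant} if no proper subfamily is an
$m$-covering, and \emph{homogeneous} if all its members are lattices.
We write $N(\C)$ for the least common multiple of the indices of the
members, and $E(\C)$ for that of their exponents.
\end{definition}

For $N=\prod_{i=1}^t p_i^{e_i}$, with distinct primes~$p_i$ and
$e_i\ge1$, put $\omega(N)=t$ and
\[
F(N)=\sum_{i=1}^t e_i(p_i-1),\qquad G(N)=F(N)+\omega(N).
\]
Simpson~\cite{Simpson} proved that $|\C|\ge1+F(N(\C))$ for irredundant
coverings of~$\Z$.  Cremona and Koymans~\cite[Theorem~B]{CK} proved
that irredundant homogeneous coverings of~$\Z^2$ satisfy
\begin{equation}\label{eqn:CK}
|\C|\ge1+G(N(\C)).
\end{equation}
In both settings the quotients $\Z^d/L$ are cyclic, so that
$N(\C)=E(\C)$.  In Section~\ref{sec:lower} we show that the bounds
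hold in every dimension with~$E(\C)$, and indeed with a number lying
between $E(\C)$ and~$N(\C)$.

\begin{maintheorem}[Theorem~\ref{thm:main}]\label{thm:A}
Let $\C$ be an irredundant $m$-covering of~$\Z^d$.  Let~$M$ be the
least common multiple of
\begin{enumerate}[(i)]
\item the number $E(\C)$;
\item the largest power of~$2$ dividing $N(\C)$;
\item the largest cube-free divisor of $N(\C)$;
\item the index of any one chosen member of~$\C$.
\end{enumerate}
Then $|\C|\ge m+F(M)$.  If~$\C$ is homogeneous, then $|\C|\ge m+G(M)$.
\end{maintheorem}

The homogeneous case with $d=2$ and $m=1$ is~\eqref{eqn:CK}.  The
homogeneous bound is attained for all $d\ge2$, $m$ and~$M$: take one
of the extremal coverings of \cite[Section~5]{CK}, multiply its members
by~$\Z^{d-2}$, and add $m-1$ copies of~$\Z^d$.

One would like to replace~$M$ by~$N(\C)$.  The constructions of
Section~\ref{sec:small} show that this is impossible in general.

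\begin{maintheorem}[Corollary~\ref{cor:N}, Theorem~\ref{thm:two-primes}]
\label{thm:B}
Inequality~\eqref{eqn:CK} holds for irredundant homogeneous coverings
in every dimension, provided that $p^3\mid N(\C)$ for at most one odd
prime~$p$.

If $p<q$ are primes and $d\ge4$, the least size of an irredundant
homogeneous covering of~$\Z^d$ with $N(\C)=p^3q^3$ lies between
$2p+3q-2$ and $2p+3q+1$.  For $p\ge5$ this is less than
$1+G(p^3q^3)=3p+3q-3$.
\end{maintheorem}

\begin{maintheorem}[Corollary~\ref{cor:dimension}, Theorem~\ref{thm:half}]
\label{thm:C}
An irredundant homogeneous $m$-covering of~$\Z^3$ with
$N(\C)=\prod_{i=1}^t p_i^{e_i}>1$ satisfies
\[
|\C|\ge m+t+\sum_{i=1}^t\lceil e_i/2\rceil(p_i-1)>m+\tfrac12G(N(\C)).
\]
For all $d\ge3$, $m\ge1$ and $\eta>0$, there is an irredundant
homogeneous $m$-covering of~$\Z^d$ with
$|\C|<(\tfrac12+\eta)\,G(N(\C))$.
\end{maintheorem}

Thus~\eqref{eqn:CK} is valid in~$\Z^d$ exactly when $d\le2$, and the
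best constant for $d=3$ is~$\frac12$.  We do not determine the best
constant for $d\ge4$.

The closest earlier result in arbitrary dimension is that of Lettl and
Sun~\cite{LS}, which gives $|\C|\ge m+F(D)$ for the index~$D$ of any
one member; for $m=1$ this was also found by Szegedy~\cite{Szegedy}.
Sun~\cite{Sun} extended Simpson's theorem to $m$-coverings of cyclic
groups.  Nagy, Pach and Tomon~\cite{NPT} proved that the intersection
of the subgroups in an irredundant covering has index~$2^{O(|\C|)}$.
Coverings of~$\Z^d$ with distinct indices are studied in~\cite{DGWWX}.

Our proof of Theorem~\ref{thm:A} does not use the induction
of~\cite{Simpson,CK}.  In Section~\ref{sec:local} we attach a matroid
to each prime, and in Section~\ref{sec:lower} we take the union of
these matroids.  The model for this is the proof of Tarsi's lemma on
unsatisfiable formulas by Hall's theorem~\cite{AL}; a matroid version
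of that lemma appears in \cite[Theorem~3.10]{FHK}.
Section~\ref{sec:small} contains the constructions, and
Section~\ref{sec:cosets} records the consequences for coverings of
abelian groups by cosets.

\section{Coverings of $p$-groups and matroids}
\label{sec:local}
Let $(B_i)_{i\in I}$ be a finite family of subsets of a nonempty set.
For $S\subseteq I$, let $Z(S)$ be the set of points lying in no~$B_i$
with $i\in S$.  We say that~$S$ \emph{covers} if $Z(S)=\emptyset$.  A
minimal such~$S$ is an \emph{irredundant subcovering}.  If~$U$ is one
and $j\in U$, then $\emptyset\ne Z(U\setminus j)\subseteq B_j$.

For matroids we refer to~\cite{Oxley}, and we write $\cl$ for closure.

\begin{definition}
A matroid on~$I$ is \emph{adapted} to $(B_i)_{i\in I}$ if
$j\in\cl(U\setminus j)$ for every irredundant subcovering~$U$ and
every $j\in U$.
\end{definition}

For an adapted matroid,
\begin{equation}\label{eqn:extend}
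\text{if $S$ does not cover and $j\notin\cl(S)$, then $S\cup j$ does not cover,}
\end{equation}
since an irredundant subcovering inside $S\cup j$ would contain~$j$.

\begin{lemma}\label{lem:induced}
Let $g$ be an increasing, submodular, integer-valued function on the
subsets of~$I$, with $g(\emptyset)=0$.  Suppose that
\begin{equation}\label{eqn:strict}
|U\setminus T|>g(U)-g(T)
\end{equation}
whenever $U$ is an irredundant subcovering and $T\subsetneq U$.  Then
there is an adapted matroid in which each irredundant subcovering~$U$
has rank~$g(U)$.
\end{lemma}
\begin{proof}
By a theorem of Edmonds and Rota \cite[Section~11.1]{Oxley},
\[
r(S)=\min_{T\subseteq S}\bigl(g(T)+|S\setminus T|\bigr)
\]
is the rank function of a matroid.  For $j\in U$,
inequality~\eqref{eqn:strict} gives $r(U\setminus j)\ge g(U)\ge r(U)$,
so equality holds throughout.
\end{proof}

For the rest of this section, $A$ is a finite abelian $p$-group and
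the $B_i=a_i+H_i$ are cosets in~$A$.  Put $H_S=\bigcap_{i\in S}H_i$,
with $H_\emptyset=A$.  The first assertion of the next lemma, and its
proof by characters, are due to Lettl and Sun~\cite{LS} and
Szegedy~\cite{Szegedy}.  The second supplies the extra term in~$G$.

\begin{lemma}\label{lem:characters}
Suppose that $x\in Z(S)\subseteq x+H$, where $H$ is a subgroup of
index~$p^e$.  Then $|S|\ge F(p^e)$.  If $x+H$ and all the~$B_i$ are
subgroups, then $|S|\ge G(p^e)$.
\end{lemma}
\begin{proof}
We may assume that $e\ge1$, so that $S\ne\emptyset$.  For $i\in S$ we
have $x-a_i\notin H_i$, so some character~$\chi_i$ of~$A$ is trivial
on~$H_i$ but not at $x-a_i$.  After replacing~$\chi_i$ by a power,
$\chi_i(x-a_i)$ has order exactly~$p$.  Write
\[
\Psi(y)=\prod_{i\in S}\bigl(1-\chi_i(y-a_i)\bigr)=\sum_\chi c_\chi\chi(y),
\]
where $\chi$ runs over the characters of~$A$.  The~$c_\chi$ are
algebraic integers.

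Since $\Psi$ vanishes outside $x+H$, we have $\psi\Psi=\psi(x)\Psi$
for every~$\psi$ in the group~$H^\perp$ of characters trivial on~$H$.
Hence $c_{\chi\psi^{-1}}=\psi(x)c_\chi$.  For $y\in x+H$, the term
$c_\chi\chi(y)$ therefore depends only on the coset~$\chi H^\perp$, and
\[
\Psi(y)=p^e\,\Theta(y),\qquad\Theta(y)={\sum_\chi}'c_\chi\chi(y),
\]
the last sum being over a fixed set of coset representatives.

Extend $\ord_p$ to the algebraic numbers.  Each factor of $\Psi(x)$
has valuation $1/(p-1)$, so
\[
|S|/(p-1)=e+\ord_p\Theta(x)\ge e.
\]
In the case of subgroups we have $0\in x+H$ and $\Psi(0)=0$, so
$\Theta(0)=0$.  Then $\Theta(x)=\sum'c_\chi(\chi(x)-1)$ has positive
valuation, because each $\chi(x)$ is a root of unity of $p$-power
order.  Thus $|S|>e(p-1)$.
\end{proof}

To treat both cases together, let $\Phi$ denote either $F$ or~$G$,
where $\Phi=G$ is allowed only when all the~$B_i$ are subgroups.

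\begin{proposition}\label{prop:local}
Suppose that $k\in I$ belongs to an irredundant subcovering, and let
$e\ge1$.  In each of the following cases there is an adapted matroid
of rank at least $\Phi(p^e)$:
\begin{enumerate}[(i)]
\item $A/H_k$ has exponent~$p^e$;
\item $p=2$ and $[A:H_k]=2^e$;
\item $e=2$ and $[A:H_k]\ge p^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), let $g(S)$ be the value of~$\Phi$ at the exponent of~$A/H_S$.
For nonempty~$S$ this is $\max_{i\in S}g(\{i\})$, so $g$ is increasing
and submodular.  By Lemma~\ref{lem:induced} it is enough to
check~\eqref{eqn:strict}.  Let $p^a$ and~$p^b$ be the exponents of
$A/H_U$ and~$A/H_T$; we may assume that $a>b$.  Choose
$j\in U\setminus T$ such that $A/H_j$ has exponent~$p^a$, and choose
$x\in Z(U\setminus j)$.

If $b=0$, then $T=\emptyset$, since $T$ does not cover.  In this case
Lemma~\ref{lem:characters} gives
$|U|-1\ge\Phi([A:H_j])\ge g(U)$.

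If $b\ge1$, put $A'=p^bA\subseteq H_T$.  No $B_i$ with $i\in T$ meets
$x+A'$.  Hence the~$B_i$ with $i\in U\setminus(T\cup j)$ miss~$x$ and
cover every point of $x+A'$ outside $x+(A'\cap H_j)$.  Also
$[A':A'\cap H_j]=|p^b(A/H_j)|\ge p^{a-b}$.  Translating by~$-x$ and
applying the first part of Lemma~\ref{lem:characters} in~$A'$, we get
\[
|U\setminus T|-1\ge(a-b)(p-1)=g(U)-g(T).
\]

For (ii), take
$g(S)=\log_2[A:H_S]=\log_2|\langle H_i^\perp:i\in S\rangle|$, which is
increasing and submodular.  We use Szegedy's theorem
\cite[Theorem~4]{Szegedy}: if $n$ cosets cover a finite abelian
$2$-group irredundantly, then the intersection of the corresponding
subgroups has index at most~$2^{n-1}$.  Given $T\subsetneq U$, choose
$x\in Z(T)$.  Then $x+H_T\subseteq Z(T)$, so there is a minimal set
$J\subseteq U\setminus T$ covering $x+H_T$.  Szegedy's theorem, applied
in~$H_T$, gives $|J|>g(T\cup J)-g(T)$.  Repeat this with $T\cup J$ in
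place of~$T$ until~$U$ is reached.  The sum of these inequalities
is~\eqref{eqn:strict}.

If $k\in U$, then $g(U)\ge e=F(2^e)$.  When the~$B_i$ are subgroups we
also have $H_U\ne H_k$.  Indeed, $U$ has a second member since
$H_k\ne A$, and by irredundancy that member does not contain~$H_k$.
So in this case $g(U)\ge e+1=G(2^e)$.

For (iii), we may assume that the~$B_i$ are distinct and different
from~$A$, by making equal members parallel and making members equal
to~$A$ loops.  Put $h=\Phi(p^2)$, and call an irredundant subcovering
\emph{short} if it has at most~$h$ members.  By
Lemma~\ref{lem:characters}, every member of a short subcovering has
index~$p$.

We claim that a set of size at most $h+1$ contains at most one short
subcovering.  (The argument is one used by Sz\H{o}nyi~\cite{Szonyi} for
blocking sets.)  Let $W$ be a minimal counterexample, containing short
subcoverings $U_1\ne U_2$.  Choose $i\in U_1\setminus U_2$ and
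$j\in U_2\setminus U_1$, and put $S=W\setminus\{i,j\}$, so that
$|S|<h$.  If~$S$ covered, then $W\setminus i$ would contain~$U_2$ and a
second short subcovering, contrary to minimality.  On the other hand,
both $S\cup i$ and $S\cup j$ cover.  Hence
$\emptyset\ne Z(S)\subseteq B_i\cap B_j$.  As $B_i$ and~$B_j$ are
distinct intersecting cosets of index~$p$, their intersection has
index~$p^2$.  Lemma~\ref{lem:characters} now gives $|S|\ge h$, a
contradiction.

Call a set \emph{dependent} if it covers or has more than~$h$
elements.  A minimal dependent set is either a short subcovering or
has size $h+1$.  The union of two distinct minimal dependent sets has
at least $h+2$ elements: if both are short this is the claim, and
otherwise it holds because neither contains the other.  Such a union
remains dependent when one element is removed, so the minimal
dependent sets are the circuits of a matroid.

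A short subcovering is a circuit, and in any other irredundant
subcovering every $h+1$ elements form a circuit.  So the matroid is
adapted.  An irredundant subcovering containing~$k$ is not short, so
the rank is~$h$.
\end{proof}

\section{Lower bounds for the size of an irredundant covering}
\label{sec:lower}
We now combine the different primes.  Given matroids on~$I$ with rank
functions~$r_p$, for $p$ in a finite set~$P$, consider the sets
$\bigcup_pJ_p$ with each $J_p$ independent in the $p$th matroid.  The
matroid union theorem \cite[Section~11.3]{Oxley} says that these are
the independent sets of a matroid, the \emph{union}, with rank function
\begin{equation}\label{eqn:union}
r(S)=\min_{T\subseteq S}\Bigl(|S\setminus T|+\sum_{p\in P}r_p(T)\Bigr).
\end{equation}

\begin{lemma}\label{lem:union}
For each $p\in P$, let a matroid on~$I$ be adapted to a family
$(B_{i,p})_{i\in I}$ of subsets of a set~$A_p$.  Then the union of these
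matroids is adapted to the family of products
$\prod_pB_{i,p}\subseteq\prod_pA_p$.
\end{lemma}
\begin{proof}
Let $U$ be an irredundant subcovering of the product, and suppose that
$r(U\setminus j)=r(U)-1$ for some $j\in U$.  Choose
$T\subseteq U\setminus j$ attaining the minimum in~\eqref{eqn:union}
for $U\setminus j$.  Then $T$ also attains it for~$U$.  Write a basis
of~$U$ as a disjoint union of sets~$J_p$ as above.  Then
\[
r(U)=\sum_p|J_p\setminus T|+\sum_p|J_p\cap T|
\le|U\setminus T|+\sum_pr_p(T)=r(U).
\]
Hence the sets $J_p\setminus T$ partition $U\setminus T$, and
$J_p\cap T$ spans~$T$ in the $p$th matroid.

Since $T\ne U$, some point $(y_p)$ of the product is not covered
by~$T$.  The sets $T_p=\{i\in T:y_p\notin B_{i,p}\}$ have union~$T$,
and $T_p$ does not cover~$A_p$.  Adjoin the elements of
$J_p\setminus T$ to~$T_p$ one at a time.  In the $p$th matroid, each
lies outside the closure of~$T$ together with the elements adjoined
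before it.  By~\eqref{eqn:extend}, some point $y_p'\in A_p$ is not
covered by $T_p\cup(J_p\setminus T)$.  Then $(y_p')$ is not covered
by~$U$, a contradiction.
\end{proof}

We can now prove Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $\C=(C_i)_{i\in I}$ be an irredundant $m$-covering of~$\Z^d$, and
define~$M$ as in Theorem~\ref{thm:A}.  Let $\Phi=F$, or let $\Phi=G$
and suppose that~$\C$ is homogeneous.  Then $|\C|\ge m+\Phi(M)$.
\end{theorem}
\begin{proof}
We work in $(\Z/E(\C)\Z)^d$, which is the product of its Sylow
subgroups~$A_p$.  Each $C_i$ is a product of cosets
$B_{i,p}\subseteq A_p$, whose indices and exponents are the $p$-parts
of those of~$C_i$.

Let $C_k$ be the chosen member, and $D$ its index.  Let $Q$ be the set
of primes $p\mid M$ with $\ord_pM=\ord_pD$, and let $P$ be the set of
the other primes dividing~$M$.  Put $X=\prod_{p\in Q}A_p$ and
$Y=\prod_{p\in P}A_p$, an empty product being a point, and write
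$C_i=X_i\times Y_i$.  Finally put $f_p=\Phi(p^{\ord_pM})$, so that
$\Phi(M)=\sum_pf_p$.

\smallskip
\emph{Step 1: a matroid of large rank.}
By irredundancy, each $C_i$ contains a point~$z_i$ covered exactly $m$
times.  Deleting the other $m-1$ members containing~$z_i$ leaves a
covering in which only~$C_i$ contains~$z_i$.  Restrict this covering to
the coset of~$A_p$ through~$z_i$, or to the coset of~$Y$ through~$z_i$.
It follows that $i$ belongs to an irredundant subcovering of
$(B_{j,p})_{j\in I}$ for each~$p$, and also to one of $(Y_j)_{j\in I}$.

For $p\in P$, the $p$-part of~$M$ comes from (i), (ii) or~(iii) of
Theorem~\ref{thm:A}, and if it equals~$p$ then it comes from~(i).  So
the corresponding case of Proposition~\ref{prop:local} gives a matroid
adapted to $(B_{i,p})_{i\in I}$, with rank $r_p(I)\ge f_p$.  By
Lemma~\ref{lem:union}, the union of these matroids is adapted to
$(Y_i)_{i\in I}$.  Every $i$ belongs to an irredundant subcovering of
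this family, so $r(I\setminus i)=r(I)$ for all~$i$.  If a set $T\ne I$
attained the minimum in~\eqref{eqn:union} for $S=I$, we would have
$r(I\setminus i)<r(I)$ for $i\notin T$.  Hence
\begin{equation}\label{eqn:rank}
r(I)=\sum_{p\in P}r_p(I)\ge\sum_{p\in P}f_p.
\end{equation}

\smallskip
\emph{Step 2: a multiple covering of part of~$Y$.}
Write $z_k=(x,y_0)$, let $I_0$ be the set of the $m$ indices~$i$ with
$z_k\in C_i$, and put
\[
K=\{i\in I\setminus I_0:x\in X_i\},\qquad n=m+\sum_{p\in Q}f_p.
\]
The family $(Y_i)_{i\in K}$ does not cover~$Y$, since it misses~$y_0$.
We claim that any $y\in Y$ which it misses lies in~$Y_i$ for at
least~$n$ indices $i\notin K$.

The point $(x,y)$ lies in no $C_i$ with $i\notin I_0$, so it lies in
every $C_i$ with $i\in I_0$.  For $p\in Q$, let $W_p$ be the set of~$i$
such that $(x,y)$ fails to lie in~$C_i$ in the $p$th coordinate and in
no other.  If we replace the coordinate~$x_p$ by an element outside
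$B_{k,p}$, the new point is not in~$C_k$.  It therefore lies in
some~$C_i$ with $i\notin I_0$, and then $i\in W_p$.  Thus, in~$A_p$,
\[
x_p\in Z(W_p)\subseteq B_{k,p},
\]
and Lemma~\ref{lem:characters} gives $|W_p|\ge f_p$.  The sets $K$,
$I_0$ and~$W_p$ (for $p\in Q$) are pairwise disjoint, and $y\in Y_i$
whenever $i$ belongs to $I_0$ or to some~$W_p$.  This proves the claim.

\smallskip
\emph{Step 3: deleting $n$ elements.}
Suppose that $S$ is obtained from~$I$ by deleting fewer than~$n$
elements, none of them in~$K$.  By Step~2, $S$ covers~$Y$.  It contains
an irredundant subcovering of $(Y_i)_{i\in I}$, and this has an element
$j\notin K$, because $K$ does not cover.  As the matroid is adapted,
$r(S\setminus j)=r(S)$.  We may therefore delete $n$ elements from~$I$
in succession without lowering the rank.  Hence $|I|\ge n+r(I)$,
and~\eqref{eqn:rank} completes the proof.
\end{proof}

In the next two corollaries, $\C$ and~$\Phi$ are as in the theorem, and
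$N=N(\C)$.

\begin{corollary}\label{cor:N}
If $p^3\mid N$ for at most one odd prime~$p$, then $|\C|\ge m+\Phi(N)$.
\end{corollary}
\begin{proof}
If there is such a prime, choose a member whose index has the largest
$p$-adic valuation; otherwise choose any member.  Then $M=N$.
\end{proof}

\begin{corollary}\label{cor:dimension}
If $\C$ is homogeneous and $d\ge2$, then
\[
|\C|\ge m+\omega(N)+\sum_{p\mid N}
\Bigl\lceil\frac{\ord_pN}{d-1}\Bigr\rceil(p-1).
\]
\end{corollary}
\begin{proof}
A member~$L$ contains a vector~$v$ covered exactly $m$ times.  Write
$v$ as a multiple of a primitive vector~$v_0$.  At least $m$ members
contain~$v_0$, and they all contain~$v$, so $L$ is one of them.  Hence
$\Z^d/L$ is generated by $d-1$ elements.  It follows that
$N\mid E(\C)^{d-1}$, and we apply Theorem~\ref{thm:main}.
\end{proof}

\section{Coverings which are small relative to their indices}
\label{sec:small}
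Our constructions use the following observation.  Suppose that the
points still to be covered all satisfy a congruence modulo~$q$.  To
remove from them a class modulo~$p$, we may equally well use its
intersection with that congruence.  In another part of~$\Z^d$ the roles
of $p$ and~$q$ can be reversed, so that one member does the work of
two.

We construct coverings by affine lattices, and then homogenise them by
a device of Cochrane and Myerson~\cite{CM}.

\begin{lemma}\label{lem:homogenise}
Let $\C$ be an irredundant covering of~$\Z^n$, and let $N=N(\C)$.  For
all $d>n$ and $m\ge1$ there is an irredundant homogeneous
$m$-covering~$\C'$ of~$\Z^d$ with $N(\C')=N$ and
$|\C'|\le|\C|+\omega(N)+m-1$.
\end{lemma}
\begin{proof}
Replace each member $a+L$ by the lattice
$\{(v,z)\in\Z^n\times\Z:v-za\in L\}$, which has the same index.  If
$zz'\equiv1\pmod N$ and $z'v\in a+L$, then $v-za\in L$.  So these
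lattices cover all $(v,z)$ with $z$ coprime to~$N$.  Add the lattices
$z\equiv0\pmod p$ for the primes $p\mid N$, and pass to an irredundant
subcovering.  Considering the vectors with $z=1$ shows that every
lattice coming from~$\C$ is retained.  Finally, multiply all members
by~$\Z^{d-n-1}$ and add $m-1$ copies of~$\Z^d$.
\end{proof}

\subsection{Coverings with two primes}

\begin{theorem}\label{thm:two-primes}
Let $p<q$ be primes.  For $d\ge3$, the least size of an irredundant
covering of~$\Z^d$ with $N(\C)=p^3q^3$ lies between $2p+3q-4$ and
$2p+3q-1$.  For $d\ge4$, the least size of a homogeneous one lies
between $2p+3q-2$ and $2p+3q+1$.
\end{theorem}
\begin{proof}
For the lower bounds, apply Theorem~\ref{thm:main} with a member whose
index is divisible by~$q^3$, so that $p^2q^3\mid M$.

For the upper bounds, by Lemma~\ref{lem:homogenise} it suffices to
treat affine lattices in~$\Z^3$.  By the Chinese Remainder Theorem
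there is a set~$\Sigma$ of $q-1$ integers whose image in~$\F_\ell$ is
$\F_\ell\setminus\{1\}$ for both $\ell=p$ and $\ell=q$.  Take the
following sets of points $(x,y,z)$, where $\ell$ runs over $\{p,q\}$:
\begin{enumerate}[(a)]
\item $x\equiv a\pmod\ell$, for $2\le a<\ell$;
\item $z\equiv ay\pmod\ell$, for $1\le a<\ell$;
\item $x\equiv z\equiv0\pmod\ell$;
\item $x\equiv a\pmod{pq}$, for $a=0,1$;
\item $y\equiv bx\pmod{pq}$, for $b\in\Sigma$;
\item $(x,y,z)\equiv(1,1,0)\pmod\ell$.
\end{enumerate}
There are $2p+3q-1$ of them, and their indices divide $p^3q^3$.

Suppose that $(x,y,z)$ avoids (a)--(e).  By (a) and~(d), we can write
$\{p,q\}=\{\ell,\ell'\}$ with $x\equiv1\pmod\ell$ and
$x\equiv0\pmod{\ell'}$.  Modulo~$\ell'$, we have $z\not\equiv0$ by~(c),
so $y\equiv0$ by~(b), and hence $y\equiv bx$ for every~$b$.
Modulo~$\ell$, it now follows from~(e) that $y\equiv1$, and from~(b)
that $z\equiv0$.  So the point lies in~(f), and we have a covering.

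A point congruent to $(1,1,0)$ modulo~$\ell$ and to $(0,0,1)$
modulo~$\ell'$ lies only in the member~(f) of index~$\ell^3$.  Any
irredundant subcovering~$\C$ thus contains both members~(f), and has
$N(\C)=p^3q^3$.
\end{proof}

\begin{example}
For $p=5$ and $q=7$ we obtain an irredundant covering of~$\Z^4$ by at
most $32$ lattices with $N(\C)=35^3$, whereas $1+G(35^3)=33$.
\end{example}

\subsection{Coverings with many primes}
We first give a procedure which isolates an affine lattice of
index~$p^{2c-1}$ in~$\Z^2$.  Only about $cp$ of the members it uses
will have to be reserved for the prime~$p$.

\begin{lemma}\label{lem:scheme}
Let $c\ge1$.  There exist an integer~$s$, a division of
$\{1,\dots,s\}$ into \emph{single}, \emph{reserved} and \emph{shared}
indices, with exactly $c$ reserved, and sets
$J(j)\subseteq\{1,\dots,j-1\}$ for $j$ shared and for $j=s+1$, with the
following property.  For each odd prime~$p$ there are nonempty families
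$\D_1,\dots,\D_s$ of affine lattices in~$\Z^2$, with indices
dividing~$p^{2c-1}$, such that, if $Z_j$ denotes the set of points not
covered by $\bigcup_{i\in J(j)}\D_i$, then:
\begin{enumerate}[(i)]
\item $|\D_j|\le p$ for all~$j$, and $|\D_j|=1$ if $j$ is single;
\item if $j$ is shared, $Z_j$ is nonempty and lies in every member
of~$\D_j$;
\item $Z_{s+1}$ is an affine lattice of index~$p^{2c-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define the following sets of points $(x,y)$:
\begin{align*}
X_a&:\ x\equiv a\pmod p, & V_a&:\ x\equiv apy\pmod{p^2},\\
T_b&:\ y\equiv bx\pmod p, & T_b'&:\ y\equiv b(1-x)\pmod p.
\end{align*}
With $a,b$ ranging over~$\F_p$, put $\mathcal V=\{V_a:a\ne0,1\}$,
$\mathcal T=\{T_b:b\ne0\}$ and $\mathcal T'=\{T_b':b\ne1\}$.  Let
$\Omega=X_0\cup X_1$ and $\phi(x,y)=(px,1+py)$.  Inside~$\Omega$:
\begin{enumerate}[(a)]
\item The points avoiding $X_1$, $V_0$, $V_1$ and~$\mathcal V$ are
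those with $x\equiv y\equiv0\pmod p$ and $p^2\nmid x$.  They lie in
every member of~$\mathcal T$.
\item The points avoiding $X_0$ and~$\mathcal T$ are those with
$(x,y)\equiv(1,0)\pmod p$.  They lie in every member of~$\mathcal T'$.
\item The points avoiding $X_1$, $\mathcal T'$ and~$\mathcal V$ are
those with $y\equiv1\pmod p$ and $x\equiv0$ or $p\pmod{p^2}$.  They
form the set $\phi(\Omega)$.
\end{enumerate}

Begin with the reserved family $\D_1=\{X_a:a\ne0,1\}$, which leaves
exactly~$\Omega$ uncovered.  Suppose that $0\le k\le c-2$, and that some
set~$J$ of the families listed so far leaves exactly $\phi^k(\Omega)$
uncovered.  Append to the list the images under~$\phi^k$ of the single
families $\{X_0\},\{X_1\},\{V_0\},\{V_1\}$, of the reserved
family~$\mathcal V$, and of the shared families $\mathcal T$
and~$\mathcal T'$, in this order.  Their indices divide~$p^{2k+2}$.
For the two shared families, define $J(j)$ by adding to~$J$ the images
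of the families avoided in (a) and~(b) respectively.  Adding instead
those avoided in~(c) leaves exactly $\phi^{k+1}(\Omega)$ uncovered, so
we can continue.

When $\phi^{c-1}(\Omega)$ has been reached, append the single family
$\{\phi^{c-1}(X_1)\}$, and add it to the current set~$J$ to obtain
$J(s+1)$.  Then $Z_{s+1}=\phi^{c-1}(X_0)$, which has index~$p^{2c-1}$.
\end{proof}

\begin{theorem}\label{thm:half}
Let $c\ge1$ and $\eta>0$.  There are a squarefree integer $D>1$ and an
irredundant covering~$\C$ of~$\Z^2$ such that
\[
D^{2c-1}\mid N(\C)\qquad\text{and}\qquad|\C|<(c+\eta)F(D).
\]
For any $d\ge3$ and $m\ge1$, the same holds with~$\C$ an irredundant
homogeneous $m$-covering of~$\Z^d$.
\end{theorem}

Since $G(N(\C))\ge(2c-1)F(D)$, taking $c$ large gives the second part
of Theorem~\ref{thm:C}.  For $d=3$, Corollary~\ref{cor:dimension} gives
$|\C|>cF(D)$, so the coefficient~$c$ is optimal for each~$c$.

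\begin{proof}
Take $s$ and the sets~$J(j)$ from Lemma~\ref{lem:scheme}, put $e=2c-1$,
and fix an integer $t>s/\eta$.  Let $\Gamma=\{1,\dots,t\}^s$.  The
\emph{$j$-line} through $u\in\Gamma$ consists of the $t$ points which
agree with~$u$ outside the $j$th coordinate.  Take distinct large
primes~$p_u$, for $u\in\Gamma$, and let $q$ be the largest.  Write
$\D_{u,j}$ and~$Z_{u,j}$ for the families and sets given by the lemma
for the prime~$p_u$.

\smallskip
\emph{Step 1: the blocks.}
If $j$ is single or reserved, put $\B(u,j)=\D_{u,j}$.  If $j$ is
shared, then for each~$v$ on the $j$-line through~$u$, list all the
members of~$\D_{v,j}$ in a sequence of length~$q$, with repetitions.
Let $\B(u,j)$ consist of the $q$ termwise intersections of these $t$
sequences.  These are affine lattices, by the Chinese Remainder
Theorem.  We make this choice once for each line, so that all points of
the line have the same $\B(u,j)$.  Finally put
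$\B(u,s+1)=\{Z_{u,s+1}\}$.

We call these families \emph{blocks}, and regard blocks as distinct
except for the identifications along lines just made.  The number of
blocks is then independent of the primes~$p_u$.

\smallskip
\emph{Step 2: a covering for each~$u$.}
For $j$ shared or $j=s+1$, define a set $\cS(u,j)$ of blocks by
recursion on~$j$.  It consists of the blocks $\B(u,i)$ with
$i\in J(j)$, together with all blocks of $\cS(v,i)$, where $i\in J(j)$
is shared and $v\ne u$ lies on the $i$-line through~$u$.  Put
\[
\Gamma(u,j)=\{v\in\Gamma:v_k=u_k\text{ for }j\le k\le s\}.
\]
We prove the following by induction on~$j$.
\begin{enumerate}[(a)]
\item Every point avoiding the blocks of $\cS(u,j)$ lies in~$Z_{u,j}$.
\item One can prescribe a class in $(\Z/p_v^e\Z)^2$ for each
$v\in\Gamma(u,j)$, so that every point lying in all these classes
avoids the blocks of $\cS(u,j)$.
\end{enumerate}

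For (a), let $w$ avoid these blocks and let $i\in J(j)$.  We must show
that $w$ avoids~$\D_{u,i}$, which is clear unless $i$ is shared.  In
that case, for each $v\ne u$ on the $i$-line, induction gives
$w\in Z_{v,i}$, so $w$ lies in every member of~$\D_{v,i}$.  Since $w$
avoids $\B(u,i)$, it avoids~$\D_{u,i}$.

For (b), consider the pairs $(v,i)$ in the definition of $\cS(u,j)$.
The sets $\Gamma(v,i)$ lie in $\Gamma(u,j)\setminus\{u\}$ and are
pairwise disjoint.  Indeed, if $v'\in\Gamma(v,i)$, then $i$ is the last
coordinate in which $v'$ differs from~$u$, and $v_i=v_i'$.  On each of
these sets use the classes given by induction; this avoids the blocks
of $\cS(v,i)$.  At~$u$ use the class of a point of~$Z_{u,j}$.  This
avoids $\B(u,i)$ for $i\in J(j)$, because each member of $\B(u,i)$ lies
in a member of~$\D_{u,i}$.  The remaining classes are arbitrary.

By (a), the blocks of $\cS(u)=\cS(u,s+1)\cup\{\B(u,s+1)\}$
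cover~$\Z^2$.  By~(b), they cease to do so if $Z_{u,s+1}$ is removed.

\smallskip
\emph{Step 3: combining the coverings.}
Assign distinct primes~$\ell_\B$ to the blocks, and let $R$ be their
product.  These primes can be fixed before the~$p_u$, which we take
larger than~$R$.  Define $\rho_u$ modulo~$R$ by
\[
\rho_u\equiv0\pmod{\ell_\B}\ \text{ if }\B\in\cS(u),\qquad
\rho_u\equiv1\pmod{\ell_\B}\ \text{ otherwise.}
\]
Let $\C_0$ consist of the sets $C\cap\{x\equiv0\bmod\ell_\B\}$, for all
blocks~$\B$ and all $C\in\B$, together with the sets
$\{x\equiv\rho\bmod R\}$ for the classes~$\rho$ which are not among
the~$\rho_u$.

On the set $\{x\equiv\rho_u\bmod R\}$, the members of~$\C_0$ which are
present are exactly those coming from the blocks of~$\cS(u)$.  By
Step~2 and the Chinese Remainder Theorem, $\C_0$ is therefore a
covering, and for each~$u$ some point lies only in the member coming
from~$Z_{u,s+1}$.  Any irredundant subcovering~$\C$ retains all these
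members.  With $D=\prod_up_u$, it follows that
\[
D^e\mid N(\C)\mid RD^e.
\]

\smallskip
\emph{Step 4: counting.}
There are $t^{s-1}$ lines in each direction, so
\[
|\C|\le ct^sq+st^{s-1}q+(s+1)t^s+R=(c+s/t)\,t^sq+O(1),
\]
where the implied constant does not depend on the~$p_u$.  Take
the~$p_u$ to be $t^s$ consecutive primes and let $q\to\infty$.  By the
prime number theorem, $F(D)\sim t^sq$.  As $s/t<\eta$, we have
$|\C|<(c+\eta)F(D)$ for large~$q$.  Since
$\omega(N(\C))\le\omega(R)+t^s$, applying Lemma~\ref{lem:homogenise}
adds only $O(1)$ members, and the homogeneous statement follows too.
\end{proof}

\section{Coverings of abelian groups by cosets}
\label{sec:cosets}
A finite abelian group generated by $d$ elements is a quotient
of~$\Z^d$, so our results apply to its coverings by cosets.  Consider
an irredundant $m$-covering of such a group by $n$ cosets, and let $N$
be the least common multiple of their indices.  We recall the inequality
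\begin{equation}\label{eqn:Sun}
n\ge m+F(N)
\end{equation}
being conjectured by Z.-W.~Sun in his survey lectures on covers of
groups, although we have no printed reference for it.
\begin{enumerate}[(i)]
\item Inequality~\eqref{eqn:Sun} holds if all the subgroups involved
have cyclic quotient, or if $p^3\mid N$ for at most one odd prime
(Theorem~\ref{thm:main} and Corollary~\ref{cor:N}).
\item It is false in general.  By Theorem~\ref{thm:two-primes},
$(\Z/35\Z)^3$ has an irredundant covering by at most $30$ cosets with
$N=35^3$, while $1+F(N)=31$.  Adding copies of the whole group gives a
counterexample for every~$m$.
\item For $d=2$ we have $N(\C)\mid E(\C)^2$, so
$n\ge m+\frac12F(N)$ by Theorem~\ref{thm:main}.  The
constant~$\frac12$ is best possible, by Theorem~\ref{thm:half}.
\item For $d\ge3$ the same arguments show only that the best constant
lies between $1/d$ and~$\frac12$.  By \cite[Lemma~2.3]{NPT}, the
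value~$\frac12$ would follow for $m=1$ if every irredundant covering
of~$\F_p^{\,k}$ by affine hyperplanes with spanning normals had at
least $1+k(p-1)/2$ members.  We have not proved this.
\end{enumerate}

\end{document}
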